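\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AG}{\mathcal{A}(G)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

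\title{Word Measures on Wreath Products via Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group, $w$ a non-trivial element of a free group that is not a proper power, and $\chi$ a stable irreducible character of $G\wr S_n$ of degree $d\ge 2$. Shomroni proved that the average of $\chi$ under the $w$-measure is $O(n^{-\pi(w)})$, where $\pi(w)$ is the primitivity rank. We give a short, self-contained proof of this theorem, including its assertions about rationality and about proper powers. We expand the average in joint cumulants of matrix entries, attach a subgroup to each term, and bound the term using the rank of its subgroup. The proof assumes no earlier result about word measures, and it gives the sharper bound $O(n^{1-\pi(w)-\floor{d/2}})$.
\end{abstract}

\tableofcontents

\section{Introduction}

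This paper gives a new proof of the main theorem of \cite{Sho23II}, which estimates the Fourier coefficients of word measures on wreath products. We first recall the objects in its statement.

Fix a finite group $G$. The \textbf{wreath product} $G_n\defeq G\wr S_n=G^n\rtimes S_n$ consists of the pairs $(v,\sigma)$ with $v\in G^n$ and $\sigma\in S_n$, where $S_n$ permutes the coordinates of $G^n$. We write $[n]\defeq\{1,\dots,n\}$ and $(n)_k\defeq n(n-1)\cdots(n-k+1)$.

\subsection*{What do we average over?}

Let $F_r$ be a free group with a finite basis $B$. Given a word $w$ in a finitely generated subgroup $H\le F_r$ and a function $f$ on $G_n$, put
\[
\EX_{w\to H}[f]\defeq\EX_\alpha\big[f(\alpha(w))\big],\qquad \EX_w[f]\defeq\EX_{w\to F_r}[f],
\]
where $\alpha\colon H\to G_n$ is a uniformly random homomorphism. If $w$ is \textbf{primitive} in $H$, meaning that it belongs to a basis of $H$, then $\alpha(w)$ is uniform. Puder's \textbf{primitivity rank} \cite{Pud14} is
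\[
\pi(w)\defeq\min\{\rk H:\ w\in H\le F_r,\ w\text{ is not primitive in }H\}.
\]
We set $\min\emptyset=\infty$ and $n^{-\infty}=0$. A \textbf{non-power} is a word $w\ne1$ that is not of the form $u^k$ with $k\ge2$. Equivalently, $\pi(w)\ge2$.

\subsection*{What do we average?}

A cycle $i_1\to\dots\to i_t\to i_1$ of $\sigma$ has \textbf{type} $(t,c)$ in $(v,\sigma)$ if $c$ is the conjugacy class of $v(i_t)\cdots v(i_1)$ in $G$. Let $a_{t,c}(v,\sigma)$ count the cycles of type $(t,c)$. Let $\AG$ be the ring of complex polynomials in the variables $a_{t,c}$, with $\deg a_{t,c}=t$. An element of $\AG$ defines a class function on every $G_n$. It is a \textbf{stable irreducible character} if this function is an irreducible character for all large $n$.

We write $f^{(k)}(g)\defeq f(g^k)$, and $\inner{\cdot,\cdot}$ for the normalized inner product on $G_n$. On elements of $\AG$, this inner product is independent of $n$ once $n$ is large (Proposition~\ref{prop_rational}).

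\subsection*{Statement of the main result}

\begin{theorem}[{\cite[Theorem 1.6]{Sho23II}}]\label{thm_main}
Let $w\in F_r$, and let $\chi\in\AG$ be a stable irreducible character of degree $d$.
\begin{enumerate}
\item In the range $n\ge d|w|$, the value $\EX_w[\chi]$ is a rational function of $n$. Unless this function is zero, $\EX_w[\chi]=\Omega(n^{-d|w|})=\Omega(\chi(1)^{-|w|})$.
\item If $w$ is a non-power and $d\ge2$, then $\EX_w[\chi]=O(n^{-\pi(w)})$.
\item If $w=u^k$ with $u$ a non-power and $k\ge2$, then $\pi(w)=1$, and for $b\in B$,
\[
\EX_w[\chi]=\EX_{b^k}[\chi]+O(n^{-1})=\inner{\chi^{(k)},\one}+O(n^{-1}).
\]
\end{enumerate}
\end{theorem}

The difficulty lies in part (2). Our argument proves the following stronger statement, which we have not seen elsewhere.

\begin{theorem}\label{thm_sharper}
If $w$ is a non-power and $\chi\in\AG$ is a stable irreducible character of degree $d\ge1$, then
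\[
\EX_w[\chi]=O\big(n^{1-\pi(w)-\floor{d/2}}\big).
\]
\end{theorem}

The proof rests on one identity. Writing $\chi(\alpha(w))$ as a sum of products of matrix entries, and expanding in cumulants, we obtain finitely many numbers $K_\theta$ and subgroups $H_\theta\ni w$ such that
\begin{equation}\label{eq_intro}
\EX_{w\to H}[\chi]=\sum_{\theta:\ H_\theta\le H}K_\theta
\end{equation}
for all finitely generated $H\ni w$ simultaneously. The left side vanishes when $w$ is primitive in $H$. This forces the terms with $w$ primitive in $H_\theta$ to cancel. Each remaining term has $\rk H_\theta\ge\pi(w)$, and an Euler characteristic count gives $K_\theta=O(n^{1-\rk H_\theta-\floor{d/2}})$.

\subsection*{Related works}

Table~\ref{table_bounds} lists bounds that hold for all non-powers. The works in its first two rows also find the coefficient of $n^{1-\pi(w)}$.

\begin{table}[ht!]
\centering
\begin{tabular}{||c|c|c|c||}
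\hline
Paper & Groups & Degree & Bound on $\EX_w[\chi]$\\
\hline\hline
\cite{PP15} & $S_n$ & $d=1$ & $O(n^{1-\pi(w)})$\\
\cite{Sho23I} & $G\wr S_n$ & $d=1$ & $O(n^{1-\pi(w)})$\\
\cite{HP23} & $S_n$ & $d\ge2$ & $O(n^{-\pi(w)})$\\
\cite{Sho23II} & $G\wr S_n$ & $d\ge2$ & $O(n^{-\pi(w)})$\\
\cite{Cas24} & $S_n$ & $d\ge1$ & $O(n^{-d})$\\
Theorem~\ref{thm_sharper} & $G\wr S_n$ & $d\ge1$ & $O(n^{1-\pi(w)-\floor{d/2}})$\\
\hline
\end{tabular}
\caption{Bounds for a non-power $w$}
\label{table_bounds}
\end{table}

Theorem~\ref{thm_sharper} does not contain Cassidy's bound, which is better when $d$ is large compared with $\pi(w)$. Stronger estimates for special characters are proved in \cite{PS25}. Hanany and Puder conjectured the bound $O(\chi(1)^{1-\pi(w)})$; Ta Shma \cite{TaS26} showed that it holds on $S_n$ for generic words, but not for all words.

\subsubsection*{The earlier proof}

The proof in \cite{Sho23II} reduces the problem to $S_n$ by an induction-convolution lemma, and then uses the theory of \cite{HP23}. That theory includes free and algebraic morphisms of disconnected core graphs, and several M\"obius inversions, which are estimated as in \cite{PP15} through Stirling numbers. It also includes a classification of critical morphisms, based on Louder's dependence theorem \cite{Lou13}. Finally, the contribution of the critical morphisms is matched with inner products of characters. The later formulas of \cite{PS25} use the same M\"obius inversions.

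We use none of these tools. The case of a general $G$ takes the same work as the case $G=\{1\}$. We quote only textbook facts about cumulants, characters of finite groups and fundamental groups of graphs.

\subsubsection*{Ideas taken from other works}

Grouping terms by subgroups, and cancelling groups by induction, is an idea of Puder and Parzanchevski \cite{PP15}. Cassidy \cite{Cas24} computes stable characters using a projection in a tensor power, and reduces to diagrams in which every edge is covered twice. Centered permutation matrices are used in \cite{BC19,CN25}. For $G=\{1\}$, our cumulant bound (Lemma~\ref{lemma_cumulant}) follows from the work of F\'eray \cite{Fer13,Fer18}. Lemma~\ref{lemma_stacking} is the stacking lemma of Louder and Wilton \cite{LW17}. Lemma~\ref{lemma_collapse} is an easy variant of their dependence theorem \cite{LW22}, and follows their method of filtering by a stacking; see \cite{Sho26} for related inequalities. The counting in Proposition~\ref{prop_rational} goes back to Nica \cite{Nic94}.

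The new step is to obtain \eqref{eq_intro} directly from cumulants, in a form that can be bounded term by term. We include proofs of all the borrowed lemmas.

\subsection*{Overview of the paper}

\begin{enumerate}
\item[Sec~\ref{section_stable}:] We realize a stable character inside a tensor power, and bound the entries of the projection onto it.
\item[Sec~\ref{section_cumulants}:] We prove the expansion \eqref{eq_intro} and state the rank bound for its terms.
\item[Sec~\ref{section_main}:] We deduce Theorems~\ref{thm_main} and~\ref{thm_sharper}.
\item[Sec~\ref{section_rank}:] We prove the rank bound.
\end{enumerate}

Except in Proposition~\ref{prop_rational}, $n$ is assumed to be large. Implied constants may depend on $G$, $w$, $d$, and a fixed element of $\AG$ when one is under discussion.

\section{Stable Representations}\label{section_stable}

Let $X\defeq[n]\times G$, and let $G_n$ act on $X$ by $(v,\sigma)(i,\gamma)=(\sigma(i),v(\sigma(i))\gamma)$. This identifies $G_n$ with the group of all permutations of $X$ that commute with right multiplication by $G$. We call $i$ the \textbf{site} of the point $(i,\gamma)$. A tuple of points is \textbf{separated} if its sites are distinct. There are $|G|^k(n)_k$ separated $k$-tuples, and $G_n$ is transitive on them.

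We regard $g\in G_n$ as an $X\times X$ permutation matrix, whose \textbf{entry} $g_{x,y}$ is the indicator of $x=gy$. There are $t|G|$ points above a cycle of length $t$, so
\begin{equation}\label{eq_atc}
a_{t,c}(g)=\frac1{t|G|}\sum_{\gamma\in c}\ \sum_{\substack{x\in X^t\\ \text{separated}}} g_{x_2,x_1}\cdots g_{x_t,x_{t-1}}\,g_{x_1\gamma,x_t}.
\end{equation}

\begin{observation}\label{obs_fresh}
Fix $k<n$ points of $X$, and call a point \textbf{fresh} if its site differs from all of theirs. Suppose that $\phi\colon X\to\C$ sums to zero and is invariant under the pointwise stabilizer of the $k$ points. If $|\phi|\le M$ at the non-fresh points, then $|\phi|\le\frac{k}{n-k}M$ at the fresh points.
\end{observation}

Indeed, $\phi$ is constant on the fresh points. There are at least $(n-k)|G|$ of these, and at most $k|G|$ other points.

\subsection*{Degree and level}

\begin{definition}
Let $T_d\defeq\C^{X^d}=(\C^X)^{\otimes d}$. The \textbf{level} of an irreducible character of $G_n$ is the least $d$ for which it occurs in $T_d$. Thus only the trivial character has level $0$.
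\end{definition}

\begin{proposition}\label{prop_level}
Let $f\in\AG$ have degree $d$. On $G_n$, it is a linear combination of irreducible characters of level at most $d$. If $f$ is a stable irreducible character, then its level is exactly $d$.
\end{proposition}

\begin{proof}
By \eqref{eq_atc}, $f$ is a linear combination of products of at most $d$ entries. These are matrix coefficients of $T_0,\dots,T_d$, so Schur orthogonality gives the first claim.

For the second, let $d\ge1$ and let $\beta\prod a_{t,c}^{r_{t,c}}$ be a non-zero term of $f$ of degree $d$. Choose $g\in G_n$ with $r_{t,c}$ cycles of each type $(t,c)$ on the sites $1,\dots,d$. Arrange the other sites in $d$ cycles of length greater than $d$, the $i$-th of which contains $d+i$. Let $s_i\in S_n\le G_n$ transpose $i$ and $d+i$, and put $s_I\defeq\prod_{i\in I}s_i$.

In $gs_I$, the short cycles that meet $I$ are absorbed into long cycles, which $f$ ignores. The other short cycles keep their types. The signs $(-1)^{|I|}$ of the non-empty subsets $I$ of a given cycle add up to $-1$. Hence, writing $\Delta_{t,c}$ for the forward difference in the variable $a_{t,c}$,
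\[
\sum_{I\subseteq[d]}(-1)^{|I|}f(gs_I)=\Big(\prod_{t,c}\Delta_{t,c}^{r_{t,c}}f\Big)(0)=\beta\prod_{t,c}r_{t,c}!\ne0.
\]
So $\prod_i(1-s_i)$ does not annihilate the representation with character $f$. It does annihilate $T_j$ for $j<d$, because the $s_i$ commute and every $j$-tuple is fixed by one of them.
\end{proof}

\subsection*{The projection onto an irreducible representation}

Let $\chi$ be an irreducible character of $G_n$ of level $d\ge1$. Choose a subrepresentation $V\le T_d$ with character $\chi$, and let $Q=(Q(x,y))_{x,y\in X^d}$ be the orthogonal projection onto $V$. Let $U\le\C^X$ be the space of functions with sum zero.

\begin{proposition}\label{prop_Q}
With constants depending only on $G$ and $d$:
\begin{enumerate}
\item $V\le U^{\otimes d}$.
\item $Q(x,y)=0$ unless $x$ and $y$ are both separated. If they are, then $Q(x,y)=O(n^{-\ell})$, where $\ell$ is the number of sites of $x$ that are not sites of $y$.
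\item $\chi(1)=\Theta(n^d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every equivariant linear map $T_d\to T_{d-1}$ vanishes on $V$, by the minimality of $d$. Summation over one coordinate is such a map, which proves (1). So is restriction to the tuples with $x_i=x_j\gamma$, for fixed $i\ne j$ and $\gamma\in G$. Thus the functions in $V$ are supported on separated tuples. As $Q$ is Hermitian and its columns lie in $V$, the first half of (2) follows.

Since $Q(gx,gy)=Q(x,y)$, the diagonal entries of $Q$ at separated tuples have a common value $\delta\le1$. Since $Q$ is positive semidefinite, $|Q(x,y)|\le\delta$ for all $x,y$. We claim that $Q(x,y)=O(\delta n^{-\ell})$, by induction on $\ell$. Suppose that the site of $x_i$ is not a site of $y$, and regard $Q(x,y)$ as a function of $x_i$. It sums to zero by (1), and it is invariant under the stabilizer of the other $2d-1$ coordinates. At a non-fresh point, either $x$ is not separated or $\ell$ drops by one. Observation~\ref{obs_fresh} now gives the claim, and with it (2).

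For fixed $y$ and $\ell$ there are $O(n^\ell)$ tuples $x$, so $\sum_x|Q(x,y)|=O(\delta)$. As $1$ is an eigenvalue of $Q$, this forces $\delta=\Omega(1)$. Part (3) follows from $\chi(1)=\tr Q=\delta|G|^d(n)_d$.
\end{proof}

\section{The Cumulant Expansion}\label{section_cumulants}

The \textbf{joint cumulant} $\kappa(Z_1,\dots,Z_k)$ of bounded random variables is the coefficient of $t_1\cdots t_k$ in $\log\EX[\exp\sum_at_aZ_a]$. It is symmetric and multilinear, and $\kappa(Z)=\EX[Z]$. It vanishes if the variables split into two non-empty independent families. In particular, for $k\ge2$ it vanishes if one variable is constant, and it is unchanged by adding constants to the variables.

We use two standard identities \cite{LS59}, in which $Z_A\defeq(Z_a)_{a\in A}$:
\begin{align}
\EX[Z_1\cdots Z_k]&=\sum_{\theta\text{ a partition of }[k]}\ \prod_{A\in\theta}\kappa(Z_A),\label{eq_moments}\\
\kappa(Z_1Z_2,Z_3,\dots,Z_k)&=\kappa(Z_1,\dots,Z_k)+\sum_{I\sqcup I'=\{3,\dots,k\}}\kappa(Z_1,Z_I)\,\kappa(Z_2,Z_{I'}).\label{eq_product}
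\end{align}

\subsection*{Cumulants of entries}

\begin{lemma}\label{lemma_cumulant}
Let $g\in G_n$ be uniformly random. If $x,y\in X^k$ have $p$ and $q$ distinct sites respectively, then
\[
\kappa(g_{x_1,y_1},\dots,g_{x_k,y_k})=O(n^{1-p-q}),
\]
with a constant depending only on $k$.
\end{lemma}

\begin{proof}
Write $Z_a\defeq g_{x_a,y_a}$ and use induction on $k$. For $k=1$ the cumulant is $1/|X|\le1/n$. Let $k\ge2$.

Suppose first that $x$ is not separated, say $x_2=x_1\gamma$. Then $Z_1Z_2=Z_1$ if $y_2=y_1\gamma$, and $Z_1Z_2=0$ otherwise. So the left side of \eqref{eq_product} is either zero or a cumulant of $k-1$ entries with the same $p$ and $q$. In each product on the right side, the site of $x_1$ occurs in both factors. By induction that product is $O(n^{2-(p+1)-q})$. The bound follows in this case.

Now suppose that $x$ is separated, and regard the cumulant as a function of $x_1$. It sums to zero, because $\sum_{x_1}g_{x_1,y_1}=1$ is constant. It is invariant under the stabilizer of $x_2,\dots,x_k$, because $hg$ and $g$ have the same law for every $h\in G_n$. At non-fresh points it is $O(n^{1-(p-1)-q})$ by the first case. Observation~\ref{obs_fresh} supplies the missing factor $n^{-1}$.
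\end{proof}

\subsection*{Partitions and their subgroups}

Keep $\chi$, $d$ and $Q$ as in Proposition~\ref{prop_Q}. Let
\[
w=b_1^{\varepsilon_1}\cdots b_L^{\varepsilon_L}\qquad(L\ge1,\ b_j\in B,\ \varepsilon_j=\pm1)
\]
be cyclically reduced, and let $w_t$ be its prefix of length $t$. Put $(j^-,j^+)\defeq(j-1,j)$ if $\varepsilon_j=1$, and $(j^-,j^+)\defeq(j,j-1)$ if $\varepsilon_j=-1$. In both cases $w_{j^+}=w_{j^-}b_j$.

\begin{definition}
Given a partition $\theta$ of $[L]\times[d]$, call $j,k\in[L]$ \textbf{linked} if some block contains both $(j,i)$ and $(k,i')$, for some $i,i'$. We say that $\theta$ is \textbf{admissible} if it has no singletons and $b_j=b_k$ whenever $j,k$ are linked. In that case, define
\begin{align*}
H_\theta&\defeq\big\langle\, w,\ w_{j^-}w_{k^-}^{-1}\ :\ j,k\text{ are linked}\,\big\rangle\le F_r,\\
K_\theta&\defeq\sum_{x_0,\dots,x_L\in X^d}Q(x_L,x_0)\prod_{A\in\theta}\kappa\big(g_{x_{j^-,i},\,x_{j^+,i}}:(j,i)\in A\big).
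\end{align*}
Here $x_{t,i}$ is the $i$-th coordinate of $x_t$, and $g\in G_n$ is uniformly random.
\end{definition}

\begin{lemma}[The Cumulant Expansion]\label{lemma_expansion}
For every finitely generated $H\le F_r$ that contains $w$,
\[
\EX_{w\to H}[\chi]=\sum_{\substack{\theta\text{ admissible}\\ H_\theta\le H}}K_\theta.
\]
\end{lemma}

\begin{proof}
The Schreier graph of $H$ has the cosets $Hu$ as vertices, and an edge $(Hu,b)$ from $Hu$ to $Hub$ for each $b\in B$. Its fundamental group at the vertex $H$ is $H$. Put an independent uniform element $g_e\in G_n$ on every edge $e$. Multiplying along closed paths defines a homomorphism $\alpha\colon H\to G_n$. It is uniformly random, as one sees by conditioning on the edges of a spanning tree. The $j$-th step of the path $w$ crosses the edge $e_j\defeq(Hw_{j^-},b_j)$, so $\alpha(w)=g_{e_1}^{\varepsilon_1}\cdots g_{e_L}^{\varepsilon_L}$.

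For $h\in G_n$, let $\dot h$ be the matrix with entries $h_{x,y}-1/|X|$. It acts on $U$ just as $h$ does. By Proposition~\ref{prop_Q}(1), $\dot h^{\otimes d}$ and $h^{\otimes d}$ agree on the invariant subspace $V$. Hence $\chi(h_1\cdots h_L)=\tr(\dot h_1^{\otimes d}\cdots\dot h_L^{\otimes d}Q)$. Since inverting a permutation matrix transposes it,
\[
\chi(\alpha(w))=\sum_{x_0,\dots,x_L\in X^d}Q(x_L,x_0)\prod_{(j,i)\in[L]\times[d]}(\dot g_{e_j})_{x_{j^-,i},\,x_{j^+,i}}.
\]
Take expectations using \eqref{eq_moments}. A partition with a singleton contributes zero, because the factors have mean zero. A partition with linked $j,k$ such that $e_j\ne e_k$ contributes zero, by independence. Every other partition $\theta$ contributes $K_\theta$. Finally, $e_j=e_k$ if and only if $b_j=b_k$ and $w_{j^-}w_{k^-}^{-1}\in H$.
\end{proof}

The terms satisfy the following estimate, which is proved in Section~\ref{section_rank}.

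\begin{proposition}[The Rank Bound]\label{prop_rank}
Suppose that $w$ is a non-power. After replacing $w$ by a suitable cyclic rotation, every admissible $\theta$ satisfies
\[
K_\theta=O\big(n^{1-\rk H_\theta-\floor{d/2}}\big),
\]
with a constant depending only on $G$, $w$ and $d$.
\end{proposition}

\section{Proof of the Main Result}\label{section_main}

\subsection*{Non-powers}

By Proposition~\ref{prop_level}, the next theorem implies Theorem~\ref{thm_sharper}, and hence Theorem~\ref{thm_main}(2).

\begin{theorem}\label{thm_level}
Let $w$ be a non-power and $d\ge1$. Then $\EX_w[\chi]=O(n^{1-\pi(w)-\floor{d/2}})$, uniformly over the irreducible characters $\chi$ of $G_n$ of level $d$.
\end{theorem}

\begin{proof}
Conjugating $w$ changes neither $\EX_w[\chi]$ nor $\pi(w)$, so we may assume that $w$ is cyclically reduced and rotated as in Proposition~\ref{prop_rank}. Let $\mathcal H$ be the finite set of subgroups $H_\theta$. For $H\in\mathcal H$, let $R_H$ be the sum of the $K_\theta$ with $H_\theta=H$.

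We claim that $R_H=0$ whenever $w$ is primitive in $H$. For such $H$, the element $\alpha(w)$ is uniform and $\chi$ is non-trivial, so Lemma~\ref{lemma_expansion} gives
\[
\sum_{J\in\mathcal H,\ J\le H}R_J=\EX_{w\to H}[\chi]=0.
\]
Moreover, $w$ is primitive in each $J$ in this sum. Indeed, take a basis of $H$ containing $w$. In the Schreier graph of $J\le H$ with respect to this basis, $w$ is a loop at the base vertex, and a loop lies outside every spanning tree. The claim follows by induction on $\mathcal H$, ordered by inclusion.

Therefore $\EX_w[\chi]$ is the sum of those $K_\theta$ for which $w$ is not primitive in $H_\theta$. Each of these has $\rk H_\theta\ge\pi(w)$, and Proposition~\ref{prop_rank} completes the proof.
\end{proof}

\subsection*{Rationality}

Let $|w|_b$ be the number of occurrences of $b^{\pm1}$ in the reduced word $w$.

\begin{proposition}\label{prop_rational}
Let $w\in F_r$, and let $f\in\AG$ have degree $d$. There is a polynomial $p$ such that
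\[
\EX_w[f]=\frac{p(n)}{\prod_{b\in B}(n)_{d|w|_b}}\qquad\text{for all }n\ge d|w|.
\]
If $w$ is a single letter, this expression is constant. Thus $\inner{f,\one}$ is constant for $n\ge d$.
\end{proposition}

\begin{proof}
For $w=1$, note that $f(1)$ is a polynomial in $n$. Otherwise, let $g_b$ be the random element substituted for $b$. Insert \eqref{eq_atc} into $f$ and multiply out the entries of $\alpha(w)$. The result is a finite linear combination, independent of $n$, of sums over tuples $x$ of points. Each summand is a product of entries of the $g_b$, with at most $d|w|_b$ factors for each $b$.

Split each sum according to which relations $x_i=x_j\gamma$ hold. A resulting class with $m$ distinct sites has $|G|^m(n)_m$ tuples, also when $n<m$. The relations determine whether the conditions imposed on the $g_b$ are consistent. If they are not, the class contributes zero. If they are, they prescribe each $g_b$ above some number $m_b\le d|w|_b$ of sites, and the class contributes
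\[
\frac{|G|^m(n)_m}{\prod_b|G|^{m_b}(n)_{m_b}}.
\]
The polynomial $(n)_{m_b}$ divides $(n)_{d|w|_b}$, which does not vanish for $n\ge d|w|$. This proves the formula. If $w=b$, then \eqref{eq_atc} prescribes $g_b$ above every site of $x$, so $m=m_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
Apply Proposition~\ref{prop_rational} to $\chi$. The denominator has degree $d|w|$, so $\EX_w[\chi]=\Omega(n^{-d|w|})$ unless $p=0$. Also $\chi(1)=\Theta(n^d)$. This is trivial for $d=0$, and otherwise follows from Propositions~\ref{prop_level} and~\ref{prop_Q}(3).
\end{proof}

\subsection*{Stable class functions and powers}

\begin{corollary}\label{cor_f}
For every non-power $w$ and every $f\in\AG$,
\[
\EX_w[f]=\inner{f,\one}+\sum_{\psi\text{ of level }1}\inner{f,\psi}\,\EX_w[\psi]+O(n^{-\pi(w)})=\inner{f,\one}+O(n^{1-\pi(w)}).
\]
\end{corollary}

\begin{proof}
Expand $f=\sum_\psi\inner{f,\psi}\psi$ in irreducible characters of $G_n$. Only levels $j\le\deg f$ occur, by Proposition~\ref{prop_level}. The number of characters of level $j$ is at most $\dim\operatorname{End}_{G_n}(T_j)$. This is the number of orbits on $X^{2j}$, which is bounded. The coefficients are bounded too, since $|\inner{f,\psi}|^2\le\inner{f\bar f,\one}=O(1)$ by Proposition~\ref{prop_rational}. Apply Theorem~\ref{thm_level} to each non-trivial $\psi$.
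\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(3)]
The word $w=u^k\ne1$ is not primitive in $\inner{u}$, so $\pi(w)=1$. A cycle of $g$ of type $(t,c)$ splits into $e=\gcd(t,k)$ cycles of $g^k$ of type $(t/e,c^{k/e})$. Hence $\chi^{(k)}\in\AG$. As $\pi(u)\ge2$, Corollary~\ref{cor_f} gives
\[
\EX_w[\chi]=\EX_u[\chi^{(k)}]=\inner{\chi^{(k)},\one}+O(n^{-1}).
\]
By definition, $\inner{\chi^{(k)},\one}=\EX_{b^k}[\chi]$.
\end{proof}

\begin{remark}
The characters of level $1$ are indexed by the irreducible characters $\phi$ of $G$. They are $\chi_\phi(v,\sigma)=\sum_{\sigma(i)=i}\phi(v(i))$, with $1$ subtracted when $\phi$ is trivial. By \cite[Theorem 1.9]{Sho23I}, a non-power $w$ satisfies
\[
\EX_w[\chi_\phi]=n^{1-\pi(w)}\sum_H\EX_{w\to H}[\phi]+O(n^{-\pi(w)}).
\]
Here $H$ runs over the subgroups of rank $\pi(w)$ containing $w$ as a non-primitive element, and $\EX_{w\to H}[\phi]$ is taken over homomorphisms to $G$. Substituting this in Corollary~\ref{cor_f} gives the unified formula \cite[Theorem 1.13]{Sho23II}, which is obtained there from the same input. We neither reprove this leading coefficient nor use it in Theorems~\ref{thm_main} and~\ref{thm_sharper}.
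\end{remark}

\section{Proof of the Rank Bound}\label{section_rank}

Let $w$ be a cyclically reduced non-power. Let $S$ be the cycle with vertex set $\Z/L\Z$ whose $j$-th edge goes from $j^-$ to $j^+$ and is labeled $b_j$. We write $\eu(\Gamma)$ for the Euler characteristic of a finite graph $\Gamma$. A \textbf{cell} is a vertex or an edge.

\subsection*{Ordering the cycle}

\begin{lemma}[\cite{LW17}]\label{lemma_stacking}
There is a linear order on the vertices of $S$ such that
\begin{equation}\label{eq_stacking}
j^-\preceq k^-\iff j^+\preceq k^+\qquad\text{whenever }b_j=b_k.
\end{equation}
\end{lemma}

\begin{proof}
We repeatedly refine a total preorder satisfying \eqref{eq_stacking}, starting with all vertices tied. Let $\Gamma$ be obtained from $S$ by identifying tied vertices, and identifying equally labeled edges whose initial vertices are tied.

Suppose that $\dim H^1(\Gamma;\R)\ge2$. Then some real function $\omega$ on the edges of $\Gamma$ is not a coboundary, but has signed sum zero along the closed path $S$. By the second property, there is a function $h$ on the vertices of $S$ such that $h(j^+)-h(j^-)$ is the value of $\omega$ on the image of the edge $j$. By the first, $h$ separates some tied vertices. Break ties according to $h$. If $b_j=b_k$ and $j^-,k^-$ were tied, then $j$ and $k$ have the same image in $\Gamma$, so $h(j^+)-h(k^+)=h(j^-)-h(k^-)$. Thus \eqref{eq_stacking} is preserved.

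Each step removes a tie, so eventually $\dim H^1(\Gamma;\R)\le1$. The closed path $S$ covers $\Gamma$ without backtracking, so $\Gamma$ is a cycle around which $S$ winds. It winds only once, because $w$ is a non-power. Hence no ties remain.
\end{proof}

Fix such an order, and \textbf{rotate $w$ so that $0$ is the least vertex}. This is the rotation in Proposition~\ref{prop_rank}.

Let $C$ be the cycle obtained by subdividing each edge $j$ of $S$ at a \textbf{midpoint}. The edge becomes a minus half, ending at $j^-$, and a plus half, ending at $j^+$. We sort the cells of $C$ into \textbf{kinds}. The old vertices form one kind. For each letter $b$, the midpoints, the minus halves and the plus halves of the $b$-edges form three more.

The old vertices are already ordered. Order each other kind according to $j^-$. This order is linear, since distinct $b$-edges have distinct initial vertices. By \eqref{eq_stacking}, both endpoint maps are strictly increasing on each kind of half-edge.

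\subsection*{Collapsing fibers}

Let $P\to C$ be a $d$-sheeted covering, and write $P_s$ for the fiber over a cell $s$. Cells of $P$ inherit their kinds from $C$. Let $Y$ be a quotient graph of $P$ in which only cells of the same kind are identified. Let $W$ be obtained from $Y$ by collapsing the image of every fiber to one cell. Equivalently, $W$ is the quotient of $C$ generated by identifying $s$ with $s'$ whenever the images of $P_s$ and $P_{s'}$ in $Y$ meet.

\begin{lemma}\label{lemma_collapse}
Suppose that $P_0$ maps injectively to $Y$, and that every midpoint of $Y$ is the image of at least two midpoints of $P$. Then $\eu(Y)\le\eu(W)-\floor{d/2}$.
\end{lemma}

\begin{proof}
Start with each cell of $Y$ in a class of its own. For each kind, go through the cells $s$ of $C$ in increasing order, and merge all the classes that meet the image of $P_s$. Let $\nu(s)\ge1$ be the number of classes merged at step $s$. That step lowers the number of classes by $\nu(s)-1$, and the final classes are the cells of $W$. Listing $C$ cyclically as $v_0=0,e_1,v_1,\dots,e_{2L},v_{2L}=v_0$, we get
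\begin{equation}\label{eq_difference}
\eu(W)-\eu(Y)=\sum_{i=1}^{2L}\big(\nu(e_i)-\nu(v_i)\big).
\end{equation}

If $v$ is an endpoint of $e$, then $\nu(v)\le\nu(e)$. To see this, take two edges of $P_e$ whose images are in the same class before step $e$. They are joined by a chain of edges of $P$, in which consecutive edges have the same image in $Y$ or lie in a common fiber $P_{e'}$ with $e'\prec e$. The corresponding endpoints form a similar chain, which uses only fibers $P_{v'}$ with $v'\prec v$. So the bijection $P_e\to P_v$ sends edges in one class to vertices in one class, as required.

It follows that the $i$-th term of \eqref{eq_difference} is non-negative, and is at least $\nu(v_{i-1})-\nu(v_i)$. Telescoping the first $k$ terms gives
\[
\eu(W)-\eu(Y)\ge\nu(v_0)-\nu(v_k)\qquad\text{for every }k.
\]
Now $\nu(v_0)=d$, because $0$ comes first in its kind and $P_0$ is embedded in $Y$. On the other hand, $Y$ has at most $dL/2$ midpoints and $W$ has at least one. So the sum of $\nu(v)-1$ over the $L$ midpoints of $C$ is less than $dL/2$. Some midpoint therefore has $\nu(v)-1<d/2$, that is, $d-\nu(v)\ge\floor{d/2}$.
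\end{proof}

\subsection*{Bounding one term}

\begin{proof}[Proof of Proposition~\ref{prop_rank}]
Fix an admissible partition $\theta$.

\medskip\noindent
\textbf{Step 1: counting.} Split the sum defining $K_\theta$ into boundedly many patterns, according to which of the points $x_{t,i}$ share a site. Fix one pattern. By Proposition~\ref{prop_Q}(2), we may assume that $x_0$ and $x_L$ are separated.

Let $m$ be the total number of sites, and let $\ell$ be the number of sites of $x_L$ that are not sites of $x_0$. For a block $A$, let $p_A$ and $q_A$ be the numbers of sites among the points $x_{j^-,i}$ and among the points $x_{j^+,i}$ respectively, where $(j,i)\in A$. The pattern has $O(n^m)$ summands. By Proposition~\ref{prop_Q}(2) and Lemma~\ref{lemma_cumulant}, it contributes $O(n^E)$, where
\[
E\defeq m-\ell+|\theta|-\sum_{A\in\theta}(p_A+q_A).
\]

\medskip\noindent
\textbf{Step 2: the exponent is at most an Euler characteristic.} Color each pair $(t,i)$ by the site of $x_{t,i}$. There are $\ell$ colors that occur in $x_L$ but not in $x_0$, and $\ell$ that occur in $x_0$ but not in $x_L$. Match these two sets of colors arbitrarily, and merge each matched pair. Now $m-\ell$ colors remain. The pairs $(0,i)$ still have $d$ distinct colors, and the pairs $(L,i)$ have the same colors in some order.

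Take $d$ subdivided paths reading $w$, where the $i$-th has old vertices $(0,i),\dots,(L,i)$. Glue each terminal vertex to the initial vertex of the same color. This gives a $d$-sheeted covering $P\to C$ whose midpoints are indexed by $[L]\times[d]$.

Form $Y$ from $P$ in two stages. First identify the midpoints within each block of $\theta$. Then identify any two half-edges, together with their endpoints, if they have the same sign, come from the same block, and end at old vertices of the same color.

Old vertices of different colors are never identified. So $P_0$ is embedded in $Y$, and $Y$ has at least $m-\ell+|\theta|$ vertices. It has at most $\sum_A(p_A+q_A)$ edges. Because $\theta$ is admissible, only cells of the same kind are identified, and each midpoint of $Y$ has at least two preimages. Lemma~\ref{lemma_collapse} gives
\[
E\le\eu(Y)\le\eu(W)-\floor{d/2}.
\]

\medskip\noindent
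\textbf{Step 3: $\pi_1(W)$ maps onto $H_\theta$.} The closed path $w$ maps $C$ to the subdivided Schreier graph of $H_\theta$. The identifications that turn $C$ into $W$ are generated by identifying midpoints, or halves of the same sign, of linked edges $j$ and $k$. By the definition of $H_\theta$, linked edges have the same image in the Schreier graph. So the map factors through $W$ and induces a homomorphism $\pi_1(W,0)\to H_\theta$.

This homomorphism is onto. The word $w$ is the image of the loop $C$. For linked $j$ and $k$, follow $w_{j^-}$ from $0$, cross through the common midpoint to $k^-$, and follow $w_{k^-}$ backwards to $0$. This loop in $W$ maps to $w_{j^-}w_{k^-}^{-1}$.

As $W$ is connected, we conclude that $\rk H_\theta\le1-\eu(W)$. With Step 2, this gives $E\le1-\rk H_\theta-\floor{d/2}$ for every pattern.
\end{proof}

\end{document}
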